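# Global convergence, chaos, and unbounded solutions in time-delayed Duffing oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global dynamics at large amplitude of the delayed Duffing oscillator
$$x''(t)+ax(t)+bx(t-T)+x^3(t)=0.$$
It is known to possess an unbounded sequence of periodic orbits $x_n$, which are alternately stable and unstable for $0<|b|T^2<\frac32\pi^2$.

Throughout this range we prove that every solution is bounded, and either ends up in a fixed ball or converges to some $x_n$. Each large unstable $x_n$ has heteroclinic orbits to $x_{n-1}$ and $x_{n+1}$. There are no other bounded entire solutions of large amplitude.

For all sufficiently large $|b|T^2$, we prove that every nearest-neighbor walk on the large orbits $x_n$ with $(-1)^nb>0$ is followed by the amplitude of a solution. This yields unbounded solutions with the optimal linear growth rate, and infinitely many disjoint compact invariant sets of positive topological entropy. The proofs use no computer assistance.

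**Contents.** 1 Introduction and main results. 2 Scaling and averaging. 3 Gradient structure of the limit equation. 4 Relaxation and jumps in the limit equation. 5 Proof of main results. 6 Discussion.

## 1 Introduction and main results

The *delayed Duffing oscillator* is the equation
$$x''+ax+bx(t-T)+x^3=0,\qquad a\in\mathbb R,\quad b\neq0,\quad T>0.\tag{1.1}$$
We view it as a semiflow for the histories of $(x,x')$ in $\mathcal X=C^0([-T,0],\mathbb R^2)$; see [HVL]. For large $n$, the ordinary Duffing equation
$$x''+(a+(-1)^nb)x+x^3=0\tag{1.2}$$
has exactly one periodic orbit $x_n$ of positive energy and minimal period $2T/n$. Since $x_n(t-T)=(-1)^nx_n(t)$, this orbit also solves (1.1).

An infinity of limit cycles in (1.1) was predicted by formal averaging and harmonic balance [WC, DSR]. Fiedler, López Nieto, Rand, Sah, Schneider, and de Wolff [F+] proved the following, for large $n$. The orbit $x_n$ is linearly unstable if $(-1)^nb>0$. It is linearly stable if $(-1)^nb<0$ and
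$$0<|b|T^2<\tfrac32\pi^2.\tag{1.3}$$
At the end of this range a pair of Floquet exponents reaches the imaginary axis, in the limit $n\to\infty$. See also [SFSR].

These results are local. The simulations in [F+, SFSR] suggest wide basins of attraction and heteroclinic orbits between consecutive $x_n$, but neither was proved. To our knowledge, even the boundedness of solutions has remained open. *Our objective is to determine what arbitrary solutions of large amplitude do, both in the range (1.3) and far beyond it.*

For the periodically forced Duffing equation, boundedness is Littlewood's problem. It was settled affirmatively by invariant curves [Mo, DZ], which are not available for (1.1). For monotone cyclic feedback systems, the zero number provides Morse decompositions, connecting orbits, and a Poincaré–Bendixson theorem [MP, FMP, MPS]. Equation (1.1) is not of that type, because $x''$ depends on both $x(t)$ and $x(t-T)$. Classical proofs of chaos in delay equations use specially designed nonmonotone feedback [HW, LW]. In (1.1), the feedback is linear and the nonlinearity is given.

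To formulate our results, let $\ell=3.708\ldots$ be the half-period of the solution of $x''+x^3=0$ with amplitude 1. We define the *amplitude* and the *level* of a solution by
$$r=\big(2(x')^2+x^4\big)^{1/4},\qquad \mathcal N(t)=\frac1\ell\int_{t-T}^t r(s)\,ds.\tag{1.4}$$
At large amplitude, $\mathcal N$ counts the half-oscillations in one delay interval. In particular $\mathcal N=n+O(1/n)$ on $x_n$. Solutions defined for all real times are called *entire*. Convergence to $x_n$ means convergence in $\mathcal X$ to its orbit.

**1.1 Theorem.** *Assume (1.3), and let $a$ be arbitrary. Then there is $n_*$ with the following properties.*

*(i) Every solution of (1.1) is bounded for $t\ge0$. Either $\limsup_{t\to\infty}\mathcal N(t)\le n_*$, or the solution converges to some $x_n$ with $n\ge n_*$.*

*(ii) Every bounded entire solution with $\sup\mathcal N>n_*$ is either a time shift of some $x_n$, or is heteroclinic from some $x_n$ with $(-1)^nb>0$ to $x_{n-1}$ or $x_{n+1}$.*

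*(iii) For each $n\ge n_*$ with $(-1)^nb>0$, both heteroclinic orbits exist.*

*Moreover, there is an absolute constant $B_1>\frac32\pi^2$ such that all solutions are bounded for $t\geq0$ whenever $0<|b|T^2<B_1$.*

Thus the local result of [F+] becomes global in its full parameter range. For large $|b|T^2$, both convergence and boundedness fail.

**1.2 Theorem.** *There is an absolute constant $B_2$ such that the following holds for all $a,b,T$ with $|b|T^2\ge B_2$. Let $M=\lceil(|b|T^2/3)^{5/4}\rceil+1$, and let $n_*$ be large enough. Prescribe any sequence of integers $(n_k)_{k\in\mathbb Z}$ with*
$$n_k\ge n_*,\qquad(-1)^{n_k}b>0,\qquad|n_{k+1}-n_k|=2.$$
*Then there are an entire solution of (1.1) and times $t_k$, with $t_0=0$ and $|t_{k+1}-t_k-MT|\le T/4$, such that*
$$|\mathcal N-n_k|\le\tfrac32\ \text{ on }[t_k,t_{k+1}],\qquad|\mathcal N-n_k|\le\tfrac12\ \text{ on }[t_k+\tfrac T4,t_{k+1}].\tag{1.5}$$
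*Along this solution, $|r-\ell\mathcal N/T|$ is bounded by a constant which depends only on $a,b,T$.*

**1.3 Corollary.** *Let $|b|T^2\ge B_2$.*

*(i) There are solutions with $\liminf_{t\to\infty}r(t)/t>0$, whereas every solution satisfies $r(t)=O(t)$. There are also solutions with $\liminf r<\limsup r=\infty$.*

*(ii) There are infinitely many disjoint compact invariant sets, each of topological entropy at least $\log2/(2(M+1)T)$.*

Claim (i) follows by choosing $(n_k)$ accordingly. The upper bound is part of proposition 2.1 below.

For (ii), consider all solutions from theorem 1.2 with $n_k\in\{n,n+2,n+4\}$. They are uniformly bounded, so the closure of their orbits is compact and invariant. These sets are disjoint for values of $n$ which differ by at least 8.

Take two such solutions with $n_0=\tilde n_0=n+2$, and suppose $|\mathcal N-\tilde{\mathcal N}|<1$ on $[0,S]$. We claim that $n_k=\tilde n_k$ and $|t_k-\tilde t_k|\le T/4$, as long as $t_k+T\le S$. Assume this for $k$, and say $t_{k+1}\le\tilde t_{k+1}$. Then (1.5) at time $t_{k+1}+T/4$ forces $\tilde t_{k+1}<t_{k+1}+T/4$. At time $t_{k+1}+T/2$ it forces $\tilde n_{k+1}=n_{k+1}$. Hence the $2^m$ itineraries of length $2m$ give uniformly separated orbits over time $2m(M+1)T+T$. This proves (ii).

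The paper is organized as follows. Section 2 shows that the level of every large solution obeys one scalar equation with distributed delay, up to a small error. Section 3 proves that this limit equation is gradient-like for $|b|T^2\le\frac32\pi^2$. Section 4 analyzes it for large $|b|T^2$. There each jump between levels leaves a slowly decaying sinusoidal wake, and the sign of the wake steers the next jump. Section 5 proves the two theorems, and section 6 discusses their scope.

## 2 Scaling and averaging

Replacing $x(t)$ by $Tx(Tt)$ turns $(a,b,T)$ into $(aT^2,bT^2,1)$ and preserves the level. We therefore assume $T=1$, and write $y_-(t)=y(t-1)$. In sections 2 and 3, constants may depend on $a$ and $b$.

We first show that the amplitude eventually varies only boundedly over a delay interval. Let
$$d(t)=\max_{t-1\le s\le t}|r(s)-r(t)|,\qquad\kappa=2(|a|+|b|).$$
We call a solution *tame* at time $t$ if $d(t)\le13\kappa$.

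**2.1 Proposition.** *Every solution exists for all $t\ge0$, is eventually tame, and satisfies $r(t)=O(t)$. Bounded entire solutions are tame at all times. If $d(0)\le\kappa$, the solution is tame for all $t\ge0$.*

*Proof.* From $(r^4)^{\cdot}=-4\dot x(ax+bx_-)$ we obtain $|(r^2)^{\cdot}|\le\kappa\max(r,r_-)$ almost everywhere. This gives global existence. Let $d_+$ be the maximum of $|r(s)-r(t)|$ over $s\in[t,t+1]$. At a maximizer we have $r(s)+r(t)\ge\max(d_+,r(t))$. Therefore
$$d_+\max(d_+,r(t))\le|r(s)^2-r(t)^2|\le\kappa\big(r(t)+d_++d(t)\big).$$
Hence $d_+\le2\kappa+\sqrt{\kappa d(t)}$, and
$$d(t+1)\le2d_+\le6\kappa+\tfrac12d(t).$$
If $d(0)\le\kappa$, then also $d\le d(0)+2d_+\le7\kappa$ on $[0,1]$. All claims follow by iteration. ∎

Let $c$ solve $c''+c^3=0$ with $c(0)=1$, $c'(0)=0$. Then $c(\theta+\ell)=-c(\theta)$ and $2c'^2+c^4=1$. In the coordinates $x=rc(\theta)$, $\dot x=r^2c'(\theta)$, equation (1.1) reads
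$$\dot r=-c'(\theta)\Big[ac(\theta)+b\frac{r_-}rc(\theta_-)\Big],\qquad
\dot\theta=r+\frac{c(\theta)}r\Big[ac(\theta)+b\frac{r_-}rc(\theta_-)\Big].\tag{2.1}$$
Define
$$g(\Delta)=-\frac1{2\ell}\int_0^{2\ell}c'(\theta)c(\theta-\Delta)\,d\theta,\qquad f(u)=\frac{3\pi}\ell\,g\Big(\frac{\ell u}\pi\Big),\qquad F(u)=\int_0^uf.$$

**2.2 Proposition.** *The function $f$ is smooth and odd, with $f(u+\pi)=-f(u)$ and $f'(0)=1$. It satisfies*
$$|f'(u)|<1\ \text{ for }u\notin\pi\mathbb Z,\qquad0.9\le\frac{f(u)}{\sin u}\le1,\qquad|f|\le f(\pi/2).\tag{2.2}$$

*Proof.* Integration by parts shows that $c'^2$ and $c^4$ have equal means. Hence $g'(0)$, which is the mean of $c'^2$, equals $1/3$. The function $c=\mathrm{cn}(\cdot,\frac12)$ has nome $e^{-\pi}$. By [DLMF, §22.11] it is a constant multiple of $\sum_{k\text{ odd}}\operatorname{sech}(k\pi/2)\cos(k\pi\theta/\ell)$. Thus
$$f(u)=\sum_{k\text{ odd}}\mu_k\frac{\sin ku}k,\qquad\mu_k=\text{const}\cdot k^2\operatorname{sech}^2(k\pi/2),\qquad\sum\mu_k=1.$$
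Since $\mu_k/\mu_1\le1.1\,k^2e^{-(k-1)\pi}$, we have $\sum_{k\ge3}k\mu_k<0.06\,\mu_1$. For odd $k$ we also have $|\sin ku|\le k|\sin u|$ and $|\cos ku|\le k|\cos u|$. This gives the bounds on $f'$ and on $f/\sin$. It also shows that $f'$ has the sign of $\cos$, which gives the last claim. ∎

In particular $F$ is $2\pi$-periodic, nonnegative, and vanishes exactly on $2\pi\mathbb Z$. Moreover
$$uf(u)\ge\tfrac12u^2,\qquad uf(u)\ge f(u)^2\qquad\text{for }|u|\le\pi/2.\tag{2.3}$$

Choose $\nu\in\{0,1\}$ with $(-1)^\nu b>0$, and put
$$U=\ell\mathcal N=\int_{t-1}^tr,\qquad u=\pi(\mathcal N-\nu),\qquad\lambda=|b|/3.$$
The levels $n$ with $(-1)^nb>0$ then correspond to $u\in2\pi\mathbb Z$. Our *limit equation* is
$$\dot u(t)=\lambda\int_{t-1}^tf(u(s))\,ds.\tag{2.4}$$
Equations of this form go back to Levin and Nohel [LN]. Their period-two solutions were studied by Nakata [Na].

For $0\le\eta\le1$, an *$\eta$-solution* on $[t_0,t_1]$ is a function on $[t_0-1,t_1]$ which has Lipschitz constant at most $\lambda+1$, is $C^1$ on $[t_0,t_1]$, and satisfies (2.4) there up to an error of at most $\eta$. By Arzelà–Ascoli, any sequence of $\eta_k$-solutions with $\eta_k\to0$ which is bounded at one time has a subsequence converging to an exact solution. The convergence is locally $C^1$ where the equation holds.

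**2.3 Proposition.** *(i) Suppose a solution of (1.1) is tame on $[t-2,t]$ and $R=U(t)$ is large. Then*
$$\Big|\dot u(t)-\lambda\int_{t-1}^tf(u(s))\,ds\Big|\le C/R.\tag{2.5}$$
*(ii) Let $\phi$ have Lipschitz constant at most $\lambda+1$ on $[-1,0]$, with $\phi(0)$ large. Then there is a solution of (1.1) which depends continuously on $\phi$, is tame for $t\ge0$, and has $u(0)=\phi(0)$. If $u$ is extended by $\phi$ to $[-1,0]$, then (2.5) holds at every $t\ge0$ for which $U(t)$ is large.*

*Proof.* In (i), tameness and (2.1) give $r=R+O(1)$, $\dot r=O(1)$, and $\dot\theta=r+O(1/R)$ on $[t-2,t]$. On $[t-1,t]$ we therefore have $\theta-\theta_-=U+O(1/R)$ and $\dot U=r-r_-=O(1)$. Hence
$$\dot r=-c'(\theta)\big[ac(\theta)+bc(\theta-U)\big]+O(1/R).$$
The mean of the first term over $\theta$ is $bg(U)$.

We use the usual averaging identity; compare [Ha]. Let $\Gamma(\theta,\Delta)$ be smooth and $2\ell$-periodic in $\theta$ with mean zero, and let $\Psi=\int_0^\theta\Gamma$. Along any $C^1$ function $\Delta(s)$ we have
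$$R\,\Gamma=\tfrac d{ds}\Psi-\Psi_\Delta\dot\Delta+(R-\dot\theta)\Gamma.$$
Over any subinterval of $[t-1,t]$ this gives
$$\Big|\int\Gamma(\theta(s),\Delta(s))\,ds\Big|\le\frac CR\sup_{s,\vartheta}\Big(|\Gamma(\vartheta,\Delta(s))|+|\Gamma_\Delta(\vartheta,\Delta(s))\,\dot\Delta(s)|\Big).\tag{2.6}$$
With $\Delta=U$ we obtain $\dot U(t)=\int_{t-1}^t\dot r=b\int_{t-1}^tg(U)+O(1/R)$. Since $bg(U)=\frac\ell\pi\lambda f(u)$, this is (2.5).

For (ii), define a history on $[-1,0]$ by
$$\dot r=\tfrac\ell\pi\lambda f(\phi),\qquad\int_{-1}^0r=\ell\big(\nu+\phi(0)/\pi\big),\qquad\theta(s)=\int_0^sr.$$
Then $d(0)\le\kappa$, so the solution is tame. The history has $\dot\theta=r$, and it contributes exactly the required term to $\int_{t-1}^t\dot r$. The proof of (i) applies to the remaining part of that integral. ∎

## 3 Gradient structure of the limit equation

We use the frequency method for systems with periodic nonlinearities; see [LPS, SPU]. The point here is that a suitable multiplier reaches the local stability boundary $\lambda=\pi^2/2$ exactly. Let $k$ be the indicator function of $[0,1]$.

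**3.1 Proposition.** *For $0<\lambda\le\pi^2/2$ and all real $h\in H^1(\mathbb R)$,*
$$\int_{\mathbb R}\Big(\dot h^2-\lambda^2(k*h)^2+4\pi^2\,h\,(k*h)\Big)dt\ge0.\tag{3.1}$$

*Proof.* It suffices to take $\lambda=\pi^2/2$. At frequency $\pi y$, the Fourier symbol of the form is $\pi^2P(y)/y^2$, where
$$P(y)=y^4-\sin^2\tfrac{\pi y}2+\tfrac4\pi\,y\sin\pi y.$$
For $y\ge1$ we have
$$P(y)\ge y^4-1-4y(y-1)=(y-1)^2(y^2+2y-1)\ge0.$$
For $0<y<1$ we have
$$P(y)/\sin^2\tfrac{\pi y}2\ge y^4-1+\tfrac8\pi\,y\cot\tfrac{\pi y}2.$$
The last term decreases in $y$, so it is at least $4/\pi>1$ for $y\le\frac12$. For $y\ge\frac12$ we use $\cot\frac{\pi y}2\ge\frac\pi2(1-y)$. The right hand side is then again at least $(y-1)^2(y^2+2y-1)\ge0$. ∎

**3.2 Proposition.** *Let $0<\lambda\le\pi^2/2$. Every nonconstant entire solution of (2.4) stays in one interval $(2\pi j,2\pi j+2\pi)$. It tends to an endpoint for $t\to-\infty$, and to the midpoint for $t\to+\infty$.*

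*Proof.* Put $h=f(u)$, so that $\dot u=\lambda k*h$. Then $h$ and $\dot h$ are bounded, and the integrand in (3.1) equals
$$-(1-f'(u)^2)\,\dot u^2+\tfrac{4\pi^2}\lambda\tfrac d{dt}F(u).$$
Write $I(t_1,t_2)=\int_{t_1}^{t_2}(1-f'(u)^2)\dot u^2$. We apply (3.1) to $\chi h$, where $\chi=1$ on $[-S,S]$ and $\chi$ drops linearly to zero over unit intervals. This gives
$$I(1-S,S)\le\tfrac{4\pi^2}\lambda\big[F(u)\big]_{1-S}^S+C\sup_{||t|-S|\le3}(h^2+\dot h^2).\tag{3.2}$$
Hence $I(-\infty,\infty)<\infty$.

Any limit modulo $2\pi$ of translates $u(\cdot+t_m)$, with $t_m\to\pm\infty$, therefore satisfies $(1-f'(u)^2)\dot u^2\equiv0$. By (2.2) it is constant, and so it lies in $\pi\mathbb Z$. Thus the limits $u(\pm\infty)\in\pi\mathbb Z$ exist, and $h,\dot h\to0$. Now (3.2) yields
$$0<I(-\infty,\infty)\le\tfrac{4\pi^2}\lambda\big(F(u(+\infty))-F(u(-\infty))\big).$$
Consequently $u(-\infty)$ is an even multiple of $\pi$, and $u(+\infty)$ is an odd multiple.

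Suppose that $u(t_1)\in2\pi\mathbb Z$ for some $t_1$. Then $h(t_1)=0$, so we may replace $h$ by zero for $t>t_1$ and stay in $H^1_{\rm loc}$. The integrand in (3.1) becomes nonpositive for $t>t_1$. The same cutoff at $-\infty$ gives
$$I(-\infty,t_1)\le\tfrac{4\pi^2}\lambda\big(F(u(t_1))-F(u(-\infty))\big)=0.$$
Then $u$ is constant up to time $t_1$, and hence for all times. This contradiction proves the proposition. ∎

**3.3 Proposition.** *Let $0<\lambda\le\pi^2/2$ and $0<\delta\le1$. There are $\eta,\tau_*>0$ such that every $\eta$-solution on $[-\tau_*,t_1]$ with $\delta\le u(0)\le2\pi-\delta$ satisfies*
$$0<u<2\pi\ \text{ on }[0,t_1],\qquad|u-\pi|\le\delta\ \text{ on }[\tau_*,t_1].$$

*Proof.* We may assume $t_1=\infty$, by continuing the error as a constant.

First, there is $\delta'>0$ such that any $\delta'$-solution with history $\delta'$-close to $\pi$ remains $\delta$-close. Otherwise take counterexamples with $\delta'\to0$, and shift the first time with $|u-\pi|=\delta$ to $0$. By continuous dependence, their starting times tend to $-\infty$. A limit is a nonconstant entire solution with $|u-\pi|\le\delta$ for $t\le0$. This contradicts proposition 3.2.

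Now take counterexamples to the proposition with $\eta\to0$ and $\tau_*\to\infty$. A limit is an entire solution with $u(0)\in[\delta,2\pi-\delta]$. By proposition 3.2 it stays in $(0,2\pi)$ and tends to $\pi$. So the counterexamples eventually stay in $(0,2\pi)$ up to a fixed time, at which their histories are $\delta'$-close to $\pi$. The first step then gives a contradiction. ∎

Averaging locates solutions only up to a small error. To obtain convergence to the $x_n$ themselves, we isolate them uniformly in $n$.

**3.4 Proposition.** *Let $0<\lambda<\pi^2/2$. There is $\delta\in(0,1]$ such that, for all large $n$, every bounded entire solution of (1.1) with $\sup|u-(n-\nu)\pi|\le\delta$ is a time shift of $x_n$.*

*Proof.* The solution is tame. Put
$$R=n\ell,\quad\Delta=\theta-\theta_-,\quad v=\Delta-n\ell,\quad w=r-r_-,\quad m=\sup|v|+\sup|w|.$$
Then $|v|\le C(\delta+1/R)$. We show that all averaging errors are proportional to $m$.

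In (2.1), the term $\dot\theta-r$ is a function of $(r,r_-,\theta,\theta_-)$ with gradient $O(1/R)$. It is invariant under a simultaneous shift of both angles by $\ell$. Comparing the times $t$ and $t-1$, we get
$$\dot v=w+O(m/R).\tag{3.3}$$
Next consider the energy $H=\frac14r^4+\frac12(a+(-1)^nb)r^2c(\theta)^2$ of (1.2). It satisfies $H-H_-=R^3(w+O(m/R))$ and
$$\dot H=-b\dot x\big(x_--(-1)^nx\big)=R^3\Big(-bc'(\theta)\big[c(\theta-\Delta)-c(\theta-n\ell)\big]+O(m/R)\Big).$$
We apply (2.6) to
$$\Gamma=-c'(\theta)\big[c(\theta-\Delta)-c(\theta-n\ell)\big]-g(\Delta).$$
Here both $\Gamma$ and $\dot\Delta$ are $O(m)$. Therefore
$$w=b\int_{t-1}^tg(n\ell+v)+O(m/R).\tag{3.4}$$
Together, (3.3) and (3.4) give
$$\dot v=\pm\lambda\,k*v+O\big((\delta+1/R)m\big).$$

The linear part has no imaginary characteristic root $i\omega$. Indeed $\omega=0$ is not a root. For $\omega\neq0$, the equation $-\omega^2=\pm\lambda(1-e^{-i\omega})$ would require $e^{-i\omega}=-1$ and $\omega^2=2\lambda<\pi^2$, which is impossible. So the linear equation has an exponential dichotomy, and bounded entire solutions are estimated by the supremum of the inhomogeneity [HVL].

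With (3.4) we conclude $m\le C(\delta+1/R)m$. Hence $m=0$, for small $\delta$ and large $n$. Then $x_-=(-1)^nx$, so $x$ solves (1.2). It performs exactly $n$ half-turns in time 1, and is therefore a shift of $x_n$. ∎

## 4 Relaxation and jumps in the limit equation

Let $L=\sqrt\lambda$ be large. We rescale time by the factor $L$, for exact solutions and for $\eta$-solutions. Then (2.4) becomes
$$u'=\int_{t-L}^tf(u(s))\,ds,\qquad\text{hence}\qquad u''=f(u)-h,\quad h(t):=f(u(t-L)).\tag{4.1}$$
This is a pendulum forced by its own past. It is invariant under $u\mapsto-u$ and $u\mapsto u+2\pi$. In this section, all constants are absolute, and $o(1)$ refers to $L\to\infty$, uniformly over the solutions considered. We use
$$\gamma=\frac{4\pi^2}{L^3},\qquad\Theta=\lceil L^{5/2}\rceil L,\qquad\varepsilon=\frac{8\pi^2}{L^2}e^{-\gamma\Theta},\qquad W=L^{3/4}.$$
Note that $\log(1/\varepsilon)\sim4\pi^2\sqrt L$, which is $o(W)$.

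Let $K$ be the separatrix
$$K''=f(K),\qquad K(-\infty)=0,\quad K(0)=\pi/2,\quad K(+\infty)=2\pi.$$
It satisfies $0<K'(t)\le Ce^{-|t|}$. Fix $s_0$ with $K(s_0)=7\pi/4$, and put $K_L(s)=K(s+L/2)-2\pi$. A function $\phi$ on $[-L,0]$ is a *kink of sign* $\varsigma=\pm1$ if $|\phi-\varsigma K_L|\le L^{-4}$. Finally, let $S_j$ be the open interval $|u-2\pi j|<\pi/2$.

**4.1 Proposition.** *Let $u$ solve (4.1), with $|u|\le\pi/2$ on $[t_1,t_2]$.*

*(i) If $|h|\le\mu$ there and $t_2-t_1\ge1$, then*
$$|u(t)|+|u'(t)|\le C\big(\mu+e^{-(t-t_1)/2}+e^{-(t_2-t)/2}\big).$$

*(ii) If $|u(t_1)|<\pi/2=|u(t_2)|$, then $u'(t_2)\ne0$, whatever $h$ is.*

*Proof.* By (2.3) we have $f(u)/u\ge\frac14$. The maximum principle therefore bounds $|u|$ by $4\mu+\frac\pi2(e^{-(t-t_1)/2}+e^{-(t_2-t)/2})$. The bound on $u'$ follows from $|u''|\le|u|+\mu$.

For (ii), let $u(t_2)=\pi/2$ and $y=\pi/2-u\ge0$. By (2.2),
$$y''=h-f(u)\le f(\pi/2)-f(u)\le y.$$
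If $y'(t_2)=0$, then $y(t)\le\int_t^{t_2}(s-t)y(s)\,ds$. This implies $y\equiv0$, a contradiction. ∎

The next proposition is the key step. It shows that a kink relaxes to a sinusoidal wake of known amplitude and phase. It is guided by the familiar analogy between long delays and diffusion [GP].

**4.2 Proposition.** *Let $u$ solve (4.1) for $t\geq0$, with a kink of sign $\varsigma_0$ as history. Assume $|u|\le\pi/2$ on $[0,t_e]$, where $\Theta\le t_e\le\Theta+L$. Then*
$$u(t)=\varsigma_0\,\varepsilon\Big(\sin\frac{2\pi t}L+o(1)\Big)\qquad\text{for }t_e-2L\le t\le t_e-\tfrac34L.\tag{4.2}$$

*Proof.* Let $\varsigma_0=1$, $t_1=t_e-L/2$, and $q(t)=f(u(t))-u(t)$. We first bound $q$, then locate the leading characteristic roots, and finally expand $u$ in their modes.

*Step 1: Decay.* We claim that
$$\int_0^{t_1}e^{2\gamma t}|q(t)|\,dt\le C.\tag{4.3}$$
Define $w$ on $[-L,t_e]$ by $w'=f(u)$ and $\int_{-L}^0w=u(0)$. For $t\ge0$ we then have $u'(t)=w(t)-w(t-L)$ and $u(t)=\int_{t-L}^tw$. Differentiation shows that
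$$V:=\tfrac12\int_{t-L}^tw^2-uw\qquad\text{satisfies}\qquad V'=-uf(u)-\tfrac12u'^2.\tag{4.4}$$
On the history, $w(s)=K'(s+L/2)+O(1/L)$. Hence $V(0)\le C$, and also $\int_{-L}^0f(u)^2\le C$.

Put $J(t)=\int_{t-L}^tf(u)^2$. Then $|w(t)|\le|u(t)|/L+\sqrt{LJ}\le2L$. On $[t-L,t]$, subtract from $w$ its mean $u(t)/L$ and the linear function of mean zero and slope $u'(t)/L$. The remainder has mean zero and equal end values. Wirtinger's inequality gives
$$\|w\|_{L^2(t-L,t)}\le\tfrac L{2\pi}\sqrt J+\sqrt L\,|u'(t)|+|u(t)|/\sqrt L.$$
With $\beta=\frac32\gamma=6\pi^2/L^3$, it follows for large $L$ that
$$\beta V\le\frac{0.8}LJ+\frac C{L^2}(u^2+u'^2).\tag{4.5}$$

Let $\rho=e^{\beta t}$ on $[0,t_1]$, and $\rho=e^{\beta t_1-(t-t_1)/4}$ on $[t_1,t_e]$. Then $\rho(t_e)\le e^{-L/9}$. By (4.4),
$$\int_0^{t_e}\rho\big(uf(u)+\tfrac12u'^2\big)=V(0)-\rho(t_e)V(t_e)+\beta\int_0^{t_1}\rho V-\tfrac14\int_{t_1}^{t_e}\rho V.\tag{4.6}$$
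The first two terms on the right are at most $C$, since $-V\le|uw|\le CL$.

For the third term, note that $\int_0^{t_1}\rho J\le Le^{\beta L}\int_{-L}^{t_1}e^{\beta s}f(u)^2\,ds$. By (4.5) and (2.3), that term is at most
$$C+0.9\int_0^{t_1}\rho\big(uf(u)+\tfrac12u'^2\big).$$

For the last term we use $-V\le\frac12u^2+\frac12w^2-\frac12\int_{t-L}^tw^2$. Since $\int_0^2e^{-t/4}dt>1$, Fubini's theorem gives
$$\int_{t_1}^{t_e}\rho(t)\int_{t-L}^tw^2\,ds\,dt\ge\int_{t_1}^{t_e-2}\rho w^2.$$
So the last term is at most $\frac14\int_{t_1}^{t_e}\rho\,uf(u)+CL^2\rho(t_e)$.

Absorbing these terms on the left of (4.6), we obtain
$$\int_0^{t_1}e^{\beta t}(u^2+u'^2)\le C.$$
In particular $|u(t)|\le Ce^{-\beta t/2}$ on $[0,t_1]$. Since $|q|\le C|u|^3$ and $2\gamma\le\frac32\beta$, claim (4.3) follows.

*Step 2: Characteristic roots.* Let $D(z)=z^2-1+e^{-zL}$. For $z=\xi+i\omega$ we have
$$|D(z)|\ge1-\xi^2+\omega^2-e^{-\xi L}.$$
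Thus there are no zeros with $0<\xi\le\frac12$. By Rouché's theorem there is exactly one zero $z_0$ with $\xi>\frac12$. It is real, and $z_0=1+o(1)$.

For $-2\gamma\le\xi\le0$ and $|\omega|\ge3\pi/L$, the same inequality gives $|D|\ge\omega^2/10$. In the remaining region we put $\zeta=zL$. Then $D=e^{-\zeta}-1+\zeta^2/L^2$ is close to $e^{-\zeta}-1$. It has exactly three zeros there, all simple, and $|D|$ is bounded below by a multiple of the $\zeta$-distance to them. They are $0$, $z_1$, and $\bar z_1$. The relation $\zeta_1=2\pi i-\log(1-\zeta_1^2/L^2)$ gives
$$z_1=\frac{2\pi i}L-\gamma+O(L^{-5}),\qquad D'(z_1)=-L(1+o(1)).\tag{4.7}$$
On the line $\xi=-2\gamma$ we conclude that $|D|\ge C^{-1}(\omega^2+L^{-2})$.

*Step 3: Expansion.* Let $X$ be the inverse Laplace transform of $1/D$, so that $X=0$ for $t\le0$. Shifting the inversion contour to $\xi=-2\gamma$ gives, for all real $t$,
$$X(t)=\sum_z\frac{e^{zt}}{D'(z)}+Y(t),\qquad|Y(t)|\le CLe^{-2\gamma t}.$$
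Here and below, $z\in\{0,z_0,z_1,\bar z_1\}$. For $t>0$ we have $X'=1+\int_{t-L}^tX$. Hence $Y'=\int_{t-L}^tY$, and $|Y'|\le CL^2e^{-2\gamma t}$.

Variation of constants in (4.1) reads
$$\begin{aligned}u(t)={}&u(0)X'(t)+u'(0)X(t)-\int_{-L}^0X(t-L-s)f(u(s))\,ds\\&+\int_0^t\big[X(t-s)-X(t-L-s)\big]q(s)\,ds.\end{aligned}$$
We insert the expansion of $X$, and use (4.3) and $1-e^{-zL}=z^2$. For $0<t\le t_1$ this yields
$$u(t)=\sum_z\frac{e^{zt}Z_z(t)}{D'(z)}+O(L^2e^{-2\gamma t}),\tag{4.8}$$
where
$$Z_z(t)=zu(0)+u'(0)-\int_{-L}^0e^{-z(L+s)}f(u(s))\,ds+z^2\int_0^te^{-zs}q(s)\,ds.$$
The coefficient for $z=0$ vanishes, by (4.1).

For $z=z_1$, the first two terms are $O(L^{-3})$. The last term is $O(L^{-2})$, by (4.3). Since $f(K)=K''$ and $\int K'=2\pi$, the history integral equals
$$e^{-z_1L/2}z_1\int_{\mathbb R}e^{-z_1s}K'(s)\,ds+O(L^{-3})=-2\pi z_1(1+o(1)).$$
Hence $Z_{z_1}=\frac{4\pi^2i}L(1+o(1))$. By (4.7), the modes $z_1$ and $\bar z_1$ together contribute
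$$\frac{8\pi^2}{L^2}e^{-\gamma t}\Big(\sin\frac{2\pi t}L+o(1)\Big).$$

For $z=z_0$, equation (4.8) at time $t_1$ shows that $|e^{z_0t_1}Z_{z_0}(t_1)|\le CL^2$. We integrate backwards and use (4.3). For $t\le t_1-L/4$ this gives
$$|e^{z_0t}Z_{z_0}(t)|\le CL^2e^{-L/5}+Ce^{-2\gamma t}.$$
For $t=\Theta+O(L)$, this term and the remainder in (4.8) are $o(\varepsilon)$. This proves (4.2). ∎

We next follow a solution which leaves $S_0$ in such a wake. The exit time is shifted to $0$.

**4.3 Proposition.** *Let $u$ solve (4.1) for $t\ge-L$. Assume $|u|\le2\varepsilon$ on $[-2L,-\frac34L]$, $|u|\le\pi/2$ on $[-L,0]$, and $u(0)=\pi/2$.*

*(i) On $[0,s_0]$ we have $u=K+O(\varepsilon)$ in $C^1$.*

*(ii) If $|u-2\pi|\le\pi/2$ on $[s_0,L]$, then $|u-K|\le\frac12L^{-4}$ on $[-L/2,L/2]$.*

*(iii) Suppose $h=h_0+o(\varepsilon)$ on $[-W,W]$, where $h_0=\pm\varepsilon$. Then $u$ leaves $S_1$ during $(s_0,W]$. The first exit is at $3\pi/2$ if $h_0>0$, and at $5\pi/2$ if $h_0<0$.*

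*Proof.* We have $|h|\le2\varepsilon$ on $[-L,L/4]$. Proposition 4.1(i) gives
$$|u|+|u'|\le C(\varepsilon+e^{t/2})\quad\text{on }[-\tfrac34L,0].\tag{4.9}$$
In particular $|h|\le C\varepsilon$ on $[-L,\frac34L]$.

The energy $E=\frac12u'^2-F(u)$ satisfies $E'=-hu'$. By (4.9), we have $E(-W)=O(\varepsilon^2)$ and $\int_{-W}^0|u'|\le C$. So $E(0)=O(\varepsilon)$. Since $u'(0)\ge0$, this means $u'(0)=K'(0)+O(\varepsilon)$. Gronwall's lemma now gives
$$|u-K|+|u'-K'|\le C\varepsilon e^{|t|}\quad\text{for }|t|\le L/4.$$
This proves (i), and also (ii) for $|t|\le L^{1/4}$. For $-L/2\le t\le-L^{1/4}$, claim (ii) follows from (4.9). For $L^{1/4}\le t\le L/2$, it follows from proposition 4.1(i), applied to $u-2\pi$ on $[s_0,\frac34L]$.

For (iii), let $t^*$ be the first exit time from $S_1$ after $s_0$, or $t^*=W$ if there is no earlier exit. Proposition 4.1(i) bounds $\int_{-W}^{t^*}|u'|$ by a constant. Therefore
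$$E(t)=-h_0u(t)+o(\varepsilon)\quad\text{on }[0,t^*],\tag{4.10}$$
and $u\ge\pi/2$ there. If no exit occurs by time $W$, proposition 4.1(i) gives $E(W/2)=O(\varepsilon^2)$. This contradicts (4.10).

If $h_0>0$, then $E<0$ on $[0,t^*]$. So $u$ cannot reach $2\pi$, and it exits at $3\pi/2$. If $h_0<0$, then $E>0$. So $u'$ cannot vanish, and $u$ exits at $5\pi/2$. ∎

We collect these facts in a form which tolerates the averaging error.

**4.4 Proposition.** *For every sufficiently large $L$ there is $\eta>0$ such that the following holds for all $\eta$-solutions on $[0,\Theta+3L]$ with $|u(0)|\le1$. Let $t_e$ be the first exit time from $S_0$.*

*(a) If an exit occurs, then $u'(t_e)\neq0$.*

*(b) Suppose the history is a kink of sign $\varsigma_0$, that $\Theta+\frac14L\le t_e\le\Theta+\frac34L$, and that $u(t_e)=\varsigma\pi/2$. Then $\varsigma u'>0$ on $[t_e,t_e+s_0]$, and $|u(t_e+s_0)-2\pi\varsigma|<1$. If $u$ stays in $S_\varsigma$ during $[t_e+s_0,t_e+L]$, then the history of $u-2\pi\varsigma$ at time $t_e+L/2$ is a kink of sign $\varsigma$.*

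*(c) In the setting of (b), let $t_e=\Theta+\frac14L$ or $t_e=\Theta+\frac34L$. Then $u$ leaves $S_\varsigma$ again before time $t_e+L/4$. The exit is at $2\pi\varsigma-\varsigma_0\pi/2$ in the first case, and at $2\pi\varsigma+\varsigma_0\pi/2$ in the second.*

*(d) If the history is $K_L\pm\frac12L^{-4}$, then $t_e<L/4$ and $u(t_e)=\pm\pi/2$.*

*Proof.* First let $\eta=0$. Claim (a) is proposition 4.1(ii). Claims (b) and (c) follow from propositions 4.2 and 4.3, applied to $\varsigma u$. For (c), note that $\Theta/L$ is an integer and $W=o(L)$. So (4.2) gives $h=\pm\varsigma_0\varepsilon+o(\varepsilon)$ on $[t_e-W,t_e+W]$, in the two respective cases.

For (d) with the upper sign, we have $u(0)>0$ and
$$u'(0)=\int_{-L}^0f\big(K_L+\tfrac12L^{-4}\big)=\tfrac12L^{-3}(1+o(1)).$$
Also $|h|\le L^{-4}$ on $[0,L/4]$. As long as $0\le u\le\pi/2$, we therefore have $u''\ge\frac14u-L^{-4}$. This implies $u\ge\frac12L^{-3}\sinh(t/2)$. So $u$ reaches $\pi/2$ in time $O(\log L)$. The lower sign is analogous.

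Now fix $L$, and suppose there are counterexamples with $\eta\to0$. A subsequence converges in $C^1$ to an exact solution, and its times $t_e$ converge. The hypotheses of propositions 4.1–4.3 are closed conditions, so the limit satisfies them. Their conclusions imply the present claims with strict inequalities and transverse exits. These persist along the subsequence, which is a contradiction. ∎

## 5 Proof of main results

**Proof of theorem 1.1.** We use the time scale of sections 2 and 3. Here $\lambda<\pi^2/2$. Take $\delta$ from proposition 3.4, and then $\eta,\tau_*$ from proposition 3.3. Put
$$I_j=[2\pi j+\delta,\ 2\pi(j+1)-\delta].$$

*Step 1: Trapping.* There is $j_0$ with the following property. Suppose a solution is tame from time $t_0-\tau_*-3$ on, and $u(t_0)\in I_j$ with $j\ge j_0$. Then
$$2\pi j<u(t)<2\pi(j+1)\ \text{ for }t\ge t_0,\qquad|u(t)-(2j+1)\pi|\le\delta\ \text{ for }t\ge t_0+\tau_*.\tag{5.1}$$
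Indeed, tameness bounds $\dot u$. For large $j_0$, proposition 2.3 therefore makes $u$ an $\eta$-solution from time $t_0-\tau_*$ until it first leaves $(2\pi j,2\pi(j+1))$. By proposition 3.3, it never leaves.

We enlarge $j_0$ so that proposition 3.4 applies to all $n\ge2j_0$. The $\omega$-limit set of a solution as in (5.1) consists of bounded entire solutions to which that proposition applies. Hence the solution converges to $x_{\nu+2j+1}$.

*Step 2: Claims (i) and (ii).* Every solution is eventually tame. If it visits some $I_j$ with $j\ge j_0$ at a sufficiently late time, step 1 applies. Otherwise, by continuity, one of two cases occurs.

- Eventually $u<2\pi j_0+\delta$.
- Eventually $|u-2\pi j|<\delta$, for one fixed $j>j_0$. Then the solution converges to $x_{\nu+2j}$, by proposition 3.4.

In every case $u$ is eventually bounded, and so is $r$, by tameness. This proves (i), for large $n_*$.

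Now consider a bounded entire solution with $\sup u>2\pi(j_0+1)+\delta$. If $u$ stays within $\delta$ of one multiple of $2\pi$, the solution is some $x_n$. Otherwise $u$ visits some $I_j$ with $j>j_0$, and the solution converges to $x_{\nu+2j+1}$. By (5.1), it never visits $I_{j-1}$ or $I_{j+1}$.

If it visits $I_j$ at arbitrarily negative times, then (5.1) and proposition 3.4 identify it with $x_{\nu+2j+1}$. If not, then for all sufficiently negative times $u$ stays within $\delta$ of $2\pi j$, or of $2\pi(j+1)$. By proposition 3.4, the $\alpha$-limit set is then $x_{\nu+2j}$ or $x_{\nu+2j+2}$. This proves (ii).

*Step 3: Claim (iii).* Let $n=\nu+2j$. Consider the solutions from proposition 2.3(ii) with constant $\phi\equiv2\pi j+\sigma$, where $|\sigma|\le\sigma_0$. Choose $\sigma_0$ so small that the corresponding solutions of (2.4) stay within $\delta/2$ of $2\pi j$ up to time $\tau_*+3$. For $\sigma=\pm\sigma_0$, these exact solutions move monotonically to $2\pi j\pm\pi/2$ in finite time. For large $j$, the solutions of (1.1) follow them closely over these fixed time intervals.

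Let $\Sigma_\pm$ be the set of $\sigma$ for which $u$ ever reaches $2\pi j\pm\delta$. Then $\pm\sigma_0\in\Sigma_\pm$. By (5.1), the two sets are open and disjoint. A boundary point of $\Sigma_+$ thus belongs to neither set. Nearby members of $\Sigma_+$ first reach $2\pi j+\delta$ at arbitrarily late times.

We shift these times to $0$ and pass to a limit. The result is a bounded entire solution with $|u-2\pi j|\le\delta$ for $t\le0$, and $u(0)=2\pi j+\delta$. By step 2 it is heteroclinic from $x_n$ to $x_{n+1}$. The set $\Sigma_-$ provides the orbit to $x_{n-1}$.

*Step 4: Boundedness beyond (1.3).* Take $\eta,\tau_*$ from proposition 3.3 for $\lambda=\pi^2/2$ and $\delta=1$. Let $|\lambda-\pi^2/2|\le\eta/2$. By proposition 2.3, tame solutions of large level are still $\eta$-solutions of the equation with parameter $\pi^2/2$. So (5.1) holds, and the proof of boundedness in step 2 applies. This gives $B_1=\frac32(\pi^2+\eta)$, and proves the theorem. ∎

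**Proof of theorem 1.2.** We use the time scale of section 4. Choose $B_2$ so large that proposition 4.4 applies and $s_0\le L/4$. Fix $L$, and the corresponding $\eta$.

All solutions below come from proposition 2.3(ii), and are therefore tame. Choose $j_0$ so large that such a solution is an $\eta$-solution for a time $\Theta+4L$ after any moment at which $u\in S_j$ with $j\ge j_0$.

We follow paths of solutions, in the manner of topological horseshoes [KY, PZ]. A *crossing family for $S_j$* consists of a continuous family of solutions $u^\sigma$, parametrized by a compact interval, together with a sign $\varsigma_0$ and continuous times
$$t_{\rm in}(\sigma)\le\tau(\sigma)\le t_{\rm in}(\sigma)+L/2.$$
Let $t_e(\sigma)\le\infty$ be the first exit time from $S_j$ after $t_{\rm in}(\sigma)$. We require three properties.

- (C1) $|u^\sigma(t_{\rm in})-2\pi j|\le1$.
- (C2) If $t_e>\tau+L/2$, the history of $u^\sigma-2\pi j$ at time $\tau$ is a kink of sign $\varsigma_0$.
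- (C3) The two end members have $t_e\le\tau+L/2$, and exit on opposite sides.

*Step 1: An initial family.* For $j\ge j_0$, take the solutions with
$$\phi=2\pi j+K_L+\tfrac12\sigma L^{-4},\qquad|\sigma|\le1,$$
and put $t_{\rm in}=\tau=0$. By proposition 4.4(d), they form a crossing family for $S_j$.

*Step 2: Selecting a jump.* Given a crossing family for $S_j$ with $j\ge j_0$, prescribe a direction $\varsigma=\pm1$. Parametrize the family by $\sigma\in[0,1]$, such that $u^0$ exits in direction $\varsigma$. Put $\vartheta=t_e-\tau$.

Let $O_\pm$ be the set of $\sigma$ with $\vartheta<\Theta+L$ and exit in direction $\pm$. By proposition 4.4(a), both sets are open, and $\vartheta$ is continuous on them. By (C3), we have $0\in O_\varsigma$ and $1\notin O_\varsigma$.

The first parameter $\sigma_*\notin O_\varsigma$ belongs to neither open set. Hence $\vartheta(\sigma_*)\ge\Theta+L$, and therefore $\vartheta>\Theta+\frac34L$ near $\sigma_*$. On the other hand, $\vartheta(0)\le L/2$. So $[0,\sigma_*)$ contains a compact interval on which
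$$\Theta+\tfrac14L\le\vartheta\le\Theta+\tfrac34L,\tag{5.2}$$
and at whose two ends the two bounds are attained.

By (C2), proposition 4.4(b),(c) applies to this subfamily, starting from time $\tau$. It shows that the subfamily is a crossing family for $S_{j+\varsigma}$. The new sign is $\varsigma$, and the new times are $t_{\rm in}=t_e+s_0$ and $\tau=t_e+L/2$.

*Step 3: Itineraries.* Let $n_*=\nu+2j_0$, and write $n_k=\nu+2j_k$. For given $m$, start in $S_{j_{-m}}$ and iterate step 2. We obtain a solution which visits $S_{j_{-m}},\dots,S_{j_m}$ in this order.

For $-m<k\le m$, let $t_k$ be its exit time from $S_{j_{k-1}}$. The solution moves monotonically during $[t_k,t_k+s_0]$, and then stays in $S_{j_k}$ until $t_{k+1}$. By (5.2), and since $\Theta=(M-1)L$, we have
$$|t_{k+1}-t_k-ML|\le L/4.$$
In the original variables these are the estimates of the theorem, for $|k|<m$.

Finally, shift $t_0$ to $0$ and let $m\to\infty$. By (1.5) and tameness, the solutions are uniformly bounded on each compact time interval. A diagonal subsequence converges to an entire solution of (1.1), and all times $t_k$ converge. The limit satisfies (1.5). It is tame, which bounds $|r-\ell\mathcal N/T|$. This proves the theorem. ∎

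## 6 Discussion

In the range (1.3), property (5.1) also describes the basins of attraction. After an initial transient, any large solution whose level lies between two consecutive unstable levels, a fixed distance away from both, converges to the stable orbit between them. This explains, at large amplitude, the wide basins observed in [F+, SFSR].

The constant in proposition 3.2 is optimal. For every $\lambda>\pi^2/2$, the pendulum $\ddot u=2\lambda f(u)$ has an orbit of period 2 around $\pi$, and this orbit solves (2.4); compare [Na].

In [F+], equation (1.1) arises from noninvasive delayed feedback control of the Duffing oscillator, with gain of modulus $|b|$. Theorem 1.1 shows that, in the stabilizing range, such a control never drives the oscillator to infinity. Theorem 1.2 shows that a sufficiently strong control of either sign does so for some initial data.

The mechanism of theorem 1.2 is related to Shilnikov's saddle-focus chaos [Sh]. It has one fast unstable direction and a slowly decaying oscillation. However, it needs no homoclinic orbit to an equilibrium, and hence no tuning of parameters. For this reason it works for all large $|b|T^2$.

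Several questions remain open. We have not computed $B_1$ or $B_2$, and we do not locate the onset of unbounded solutions between them. We do not classify the dynamics below the level $n_*$. The invariant sets of corollary 1.3 are not claimed to be hyperbolic or attracting. Finally, we do not know whether unbounded solutions can fill an open subset of $\mathcal X$.
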